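\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,longtable,array}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sp}[1]{\langle #1\rangle}

\begin{document}
\title{Calibrated $\G_2$-structures on unimodular Lie algebras}
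\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the seven-dimensional unimodular solvable Lie algebras with trivial center that carry a calibrated $\G_2$-structure. Besides the almost Abelian ones found by Freibert, there are exactly one one-parameter family and eight isolated Lie algebras. This completes the classification of all unimodular Lie algebras with a calibrated $\G_2$-structure. As applications, we determine which of the corresponding groups have lattices, and we show that exactly three unimodular solvable Lie algebras carry an exact $\G_2$-structure.
\end{abstract}
\maketitle

\section{Introduction}
A $\G_2$-structure on a seven-manifold is a three-form $\varphi$ which at each point is linearly equivalent to
\[
\varphi_0=e^{127}+e^{347}+e^{567}+e^{135}-e^{146}-e^{236}-e^{245}.
\]
It is \emph{calibrated} if $d\varphi=0$. Many compact examples are quotients of a Lie group with a left-invariant calibrated $\G_2$-structure by a lattice. A group with a lattice is unimodular \cite{M}, so one would like to know all unimodular Lie algebras which carry such a structure.

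Conti and Fern\'andez \cite{CF} found the twelve nilpotent ones. Freibert \cite[Theorem 3.1(a)]{F} showed that an almost Abelian Lie algebra $\R^6\rtimes_A\R$ has a calibrated $\G_2$-structure if and only if $A$ is conjugate to an element of $\mathfrak{sl}(3,\C)\subset\mathfrak{gl}(6,\R)$; all of these are unimodular. Fino and Raffero \cite{FR1} settled the unimodular non-solvable case, and Fino, Raffero and Salvatore \cite{FRS} the unimodular case with non-trivial center. This leaves the solvable Lie algebras with trivial center. Beyond the almost Abelian ones, an example is due to Lauret \cite[Example 4.7]{L} and two more to Fern\'andez, Fino and Raffero \cite{FFR}. Four-dimensional Abelian nilradicals were examined in \cite{FR2}, and non-existence results for \emph{exact} $\G_2$-structures were proved in \cite{FFR,FS,FMR}.

In this article, we solve the remaining case. Theorem \ref{th:main} extends Freibert's classification from almost Abelian Lie algebras to all unimodular solvable Lie algebras with trivial center. The additional Lie algebras are the three just mentioned, five further ones and a one-parameter family. Together with \cite{CF,FR1,FRS}, this gives the complete list in the unimodular case. It follows that, among the solvable groups with centerless Lie algebra, compact quotients arise only from almost Abelian groups and from Lauret's group. We also classify the unimodular solvable Lie algebras with an exact $\G_2$-structure. Non-unimodular Lie algebras are not treated, and we do not classify calibrated $\G_2^*$-structures.

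Our proof uses neither computer algebra nor a classification of Lie algebras of dimension six or seven. As in \cite{F}, the restriction of $\varphi$ to an Abelian ideal is invariant. As in \cite{CF}, we contract $\varphi$ with a central vector, but we only ask it to be central in the nilradical. This forces resonances among the weights on a five-dimensional nilpotent quotient, and these have very few solutions. We also use that a coassociative Abelian ideal yields a cocycle with spacelike image in $\R^{3,3}$. This is a Lie algebra version of Baraglia's description of semi-flat coassociative fibrations \cite{Ba}.

Section \ref{sec:prel} provides the tools. Section \ref{sec:class} begins with the main theorem. Existence is proved in Subsection \ref{ss:ex}, completeness of the list in Subsections \ref{ss:five}--\ref{ss:six}, and the applications in Subsection \ref{ss:app}. The appendix contains two tables.

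\section{$\G_2$-structures and solvable Lie algebras}\label{sec:prel}
\subsection{$\G_2$-structures on vector spaces}
Let $V$ be a seven-dimensional real vector space and $W$ a four-dimensional subspace. Once a volume form on $W$ is chosen, the wedge product is a scalar product of signature $(3,3)$ on $\Lambda^2W^*$. A three-form $\psi$ with $\psi|_W=0$ defines a map
\[
\gamma:V/W\to\Lambda^2W^*,\qquad \gamma(x)=(\iota_x\psi)|_W .
\]
We call $\gamma$ \emph{definite} if $\gamma(x)^2\neq0$ for all $x\ne0$. If a $\G_2$-structure vanishes on $W$, then $W$ is called \emph{coassociative}. Angle brackets denote linear spans.

\begin{lemma}\label{le:lin}
Let $\varphi$ be a $\G_2$-structure on $V$ and $U\subset V$ a subspace.
\begin{enumerate}
\item[(a)] $\varphi(x,y,\cdot)\neq0$ whenever $x,y$ are linearly independent.
\item[(b)] If $\dim U=6$ and $0\ne x\in U$, then $(\iota_x\varphi)|_U$ has rank four.
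\item[(c)] If $\dim U=5$, then $\varphi|_U=\eta\wedge\nu$ with $\eta\in U^*$ and $\eta\wedge\nu^2\ne0$. The only coassociative subspace of $U$ is $\ker\eta$.
\item[(d)] If $W$ is coassociative, then $\gamma$ is definite.
\end{enumerate}
\end{lemma}
\begin{proof}
$\G_2$ is transitive on orthonormal pairs and on coassociative subspaces \cite{HL}. So the statements can be read off from $\varphi_0$. For the uniqueness in (c), note that $\nu|_{\ker\eta}$ has no three-dimensional isotropic subspace.
\end{proof}

\begin{lemma}\label{le:conv}
If $\psi|_W=0$ and $\gamma$ is definite, then $\psi+\mu$ is a $\G_2$-structure for some $\mu\in\Lambda^3(V/W)^*$.
\end{lemma}
\begin{proof}
Choose a complement of $W$ and write $\psi=\psi_1+\psi_2+\psi_3$, where $\psi_j$ has $j$ factors in $(V/W)^*$. The image of $\gamma$ is the space of self-dual forms of some metric and orientation on $W$. So in a suitable basis $W=\sp{e_1,\dots,e_4}$ and $\psi_1+e^{567}=\varphi_0$. Multiplying $W$ by $s^{-1}$ and the complement by $s^2$ transforms $\psi+s^{-6}e^{567}$ into $\varphi_0+s^3\psi_2+s^6\psi_3$. For small $s>0$, this lies in the open orbit of $\varphi_0$.
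\end{proof}

\begin{lemma}\label{le:23}
Let $S,E\in\mathfrak{so}(2,3)$ satisfy $[S,E]=E$ and $E^3=0$. If $Sp=Eq$ for two vectors $p,q\in\R^{2,3}$ spanning a positive definite plane, then $E=0$.
\end{lemma}
\begin{proof}
No non-zero null vector is orthogonal to both $p$ and $q$, because $\sp{p,q}^\perp$ is negative definite.

Suppose $E\neq0=E^2$. Then $\im E$ is an isotropic plane. The null vector $Eq=Sp$ is orthogonal to $p$ and $q$, so $Eq=0$ and $q\perp\im E$. But some non-zero vector of $\im E$ is orthogonal to $p$, a contradiction.

Suppose $E^2\ne0$. Jordan blocks of even size of $E$ occur in pairs, so the block sizes are $(3,1,1)$. Thus $\im E$ is an $S$-invariant plane whose radical is the line $\im E^2$, and $S$ acts by zero on the non-degenerate line $\im E/\im E^2$. Take $v'\in\im E$ with $v:=Ev'\neq0$. Then $Sv=E(S+1)v'=v$. Adding a multiple of $v$ to $v'$, we achieve $Sv'=0$. Now
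\[
(p,v)=-(Sp,v)=-(Eq,v)=0,\qquad (q,v)=-(Eq,v')=-(Sp,v')=0 .
\]
Since $v$ is null, this is again a contradiction.
\end{proof}

\subsection{$\G_2$-structures on Lie algebras}
We describe a Lie algebra by the tuple $(de^1,de^2,\dots)$, where $d\alpha(x,y)=-\alpha([x,y])$. The natural action of $x\in\g$ on a form $\alpha$ is written $x.\alpha$. For an endomorphism $D$, let $D^*\alpha=\sum\alpha(\dots,D\,\cdot,\dots)$, so that $x.\alpha=-\ad(x)^*\alpha$. On a unimodular Lie algebra, exact forms of top degree vanish.

If $\varphi$ is closed, then $x.\varphi=d\iota_x\varphi$, that is,
\begin{equation}\label{eq:cartan}
(x.\varphi)(y_1,y_2,y_3)=-\sum_{\mathrm{cyclic}}\varphi(x,[y_1,y_2],y_3).
\end{equation}

\begin{lemma}\label{le:ideal}
Let $\varphi$ be a calibrated $\G_2$-structure on $\g$.
\begin{enumerate}
\item[(a)] The restriction of $\varphi$ to an Abelian ideal is $\g$-invariant.
\item[(b)] If $\n$ is an ideal with center $Z$, then $\varphi|_{Z\times Z\times\n}$ is $\g$-invariant and $\varphi(Z,Z,[\n,\n])=0$.
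\item[(c)] If $W$ is a coassociative Abelian ideal, then
\begin{equation}\label{eq:cocycle}
\gamma([x,y])=x.\gamma(y)-y.\gamma(x).
\end{equation}
If moreover $[u,x]=rx$ and $r\in\R$ is not an eigenvalue of $u$ on $\Lambda^2W^*$, then $\gamma(x)\in x.\Lambda^2W^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:cartan}, $x.\varphi$ vanishes on commuting triples. This gives (a) and (b), the last claim in (b) being invariance under $\n$. Evaluating \eqref{eq:cartan} on $(y,w,w')$ with $w,w'\in W$ gives \eqref{eq:cocycle}. Finally, $(u-r).\gamma(x)=x.\gamma(u)$, and the invertible operator $u-r$ preserves $x.\Lambda^2W^*$.
\end{proof}

\subsection{Nilradicals and weights}
Let $\g$ be solvable with nilradical $\n$, and fix a Cartan subalgebra $\af$. Then $\g=\af+\n$, and the semisimple parts of $\ad(x)$, $x\in\af$, are commuting derivations. The \emph{weight} of a vector or form, which may be complex, refers to these derivations. We give $e^i$ the same weight as $e_i$. Weights add under wedge products and are preserved by $d$, and invariant forms have weight zero. We use three standard facts.
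\begin{itemize}
\item The weights on $\n$ span $(\g/\n)^*_\C$.
\item If $\g$ has trivial center, then zero is not a weight on the center of $\n$. Indeed, $\g$ acts there by commuting operators.
\item If the weights on $\n$ are non-zero and pairwise distinct, then $\af$ is Abelian, $\g=\n\rtimes\af$, and $\af$ acts diagonalizably on $\n_\C$.
\end{itemize}

Table \ref{t:nil} lists the nine nilpotent Lie algebras $\m_1,\dots,\m_9$ of dimension five \cite{dG}.

\begin{lemma}\label{le:torus}
Commuting semisimple derivations of $\m_j$ are diagonal in some basis of $(\m_j)_\C$ which has the structure equations and weights of Table \ref{t:nil}. If their eigenvalues are real, the basis can be chosen real.
\end{lemma}
\begin{proof}
The table shows all diagonal derivations. A generic one has distinct eigenvalues, so they form their own centralizer in $\mathrm{Der}(\m_j)$. Hence they are the Lie algebra of a maximal torus of the automorphism group, and this torus is split. Now apply the conjugacy of maximal tori over $\C$, and of maximal split tori over $\R$ \cite{Bor}.
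\end{proof}

If $\dim\n=6$, we choose $e_7\in\af\setminus\n$, put $D=\ad(e_7)|_\n$, and identify weights with eigenvalues of $D$. Write a calibrated $\G_2$-structure as $\varphi=\rho+e^7\wedge\omega$ with forms $\rho,\omega$ on $\n$. For the differential of $\n$, we have $d\rho=0$ and $D^*\rho=-d\omega$. So if $z\in\n_\C$ is central and $Dz=\lambda z$, then $\sigma=\iota_z\rho$ satisfies
\begin{equation}\label{eq:sigma}
d\sigma=0,\qquad (D^*+\lambda)\sigma=d\,\iota_z\omega .
\end{equation}

\begin{lemma}\label{le:res}
Suppose that $z\ne0$ is real. Let $\m=\n/\R z$, let $\zeta\in\n^*$ have weight $\lambda$ with $\zeta(z)=1$, and put $\kappa=d\zeta$. Then $\sigma$ and $\kappa$ are closed two-forms on $\m$, and:
\begin{enumerate}
\item[(a)] $\sigma^2\neq0$;
\item[(b)] $\sigma$ is the sum of an exact form on $\m$ and a form of weight $-\lambda$;
\item[(c)] $\kappa\wedge\sigma$ is exact on $\m$, so $\alpha\wedge\kappa\wedge\sigma=0$ for all closed $\alpha\in\m^*_\C$.
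\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is Lemma \ref{le:lin}(b). Part (b) follows from \eqref{eq:sigma}, since $D^*+\lambda$ commutes with $d$ and is invertible on all other weight spaces. For (c), write $\rho=\zeta\wedge\sigma+\rho'$ with $\rho'\in\Lambda^3\m^*$. Then $0=d\rho=\kappa\wedge\sigma+d\rho'$.
\end{proof}

\section{Classifications}\label{sec:class}
Our main result is the following.

\begin{theorem}\label{th:main}
Let $\g$ be a seven-dimensional real unimodular solvable Lie algebra with trivial center. Then $\g$ admits a calibrated $\G_2$-structure if and only if it is isomorphic to $\R^6\rtimes_A\R$ for an invertible $A\in\mathfrak{sl}(3,\C)$, or to one of the following pairwise non-isomorphic Lie algebras, where $\theta\geq0$ and $k\in\{0,1\}$:
\begin{align*}
\g_1^\theta&=(e^{17}-\theta e^{27},\,\theta e^{17}+e^{27},\,e^{12}+2e^{37},\,2e^{47},\,-3e^{57}+\theta e^{67},\,-\theta e^{57}-3e^{67},\,0),\\
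\g_2^k&=(e^{17},\,-2e^{27},\,e^{12}-e^{37},\,e^{13},\,e^{14}+e^{57}+ke^{67},\,e^{67},\,0),\\
\g_3&=(4e^{17},\,-9e^{27},\,8e^{37},\,e^{12}-5e^{47},\,e^{14}-e^{23}-e^{57},\,e^{15}+e^{34}+3e^{67},\,0),\\
\g_4&=(-3e^{17},\,e^{27},\,3e^{37},\,e^{12}-2e^{47},\,e^{13},\,e^{25}+e^{34}+e^{67},\,0),\\
\g_5&=(e^{16},\,e^{27},\,e^{12}+e^{36}+e^{37},\,-e^{47},\,-2e^{56}-e^{57},\,0,\,0),\\
\g_6&=(e^{16},\,e^{27},\,e^{12}+e^{36}+e^{37},\,e^{13}+2e^{46}+e^{47},\,-4e^{56}-3e^{57},\,0,\,0),\\
\g_7&=(2e^{16},\,e^{27},\,-3e^{36}-e^{37},\,e^{12}+2e^{46}+e^{47},\,e^{13}-e^{56}-e^{57},\,0,\,0),\\
\g_8&=(e^{15},\,e^{26},\,e^{37},\,-e^{45}-e^{46}-e^{47},\,0,\,0,\,0).
\end{align*}
\end{theorem}

\begin{corollary}
A seven-dimensional unimodular Lie algebra admits a calibrated $\G_2$-structure if and only if it occurs in one of the following lists:
\begin{enumerate}
\item[(a)] the non-solvable Lie algebras of \cite[Main Theorem]{FR1};
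\item[(b)] the twelve nilpotent Lie algebras of \cite{CF};
\item[(c)] the solvable non-nilpotent Lie algebras with non-trivial center of \cite[Theorem 4.1]{FRS};
\item[(d)] the Lie algebras of Theorem \ref{th:main}.
\end{enumerate}
\end{corollary}

\begin{remark}
The Lie algebra $\g_8$ is Lauret's example, and $\g_3$, $\g_6$ are the two examples of \cite{FFR}. We know of no earlier calibrated $\G_2$-structures on $\g_1^\theta$, $\g_2^k$, $\g_4$, $\g_5$ or $\g_7$.
\end{remark}

\subsection{Existence}\label{ss:ex}
The almost Abelian case is \cite[Theorem 3.1(a)]{F}; the center is trivial exactly when $A$ is invertible. For every other Lie algebra in the theorem, Table \ref{t:ex} gives a four-dimensional Abelian ideal $W$ and a three-form $\psi=\psi_0+d\beta$ vanishing on $W$. Here $\psi_0$ is closed, being $\af$-invariant and closed on $\n$. The table also gives $\gamma(x)=(\iota_x\psi_0+x.\beta)|_W$ and its square, which is definite in each case. Every $\mu\in\Lambda^3(\g/W)^*$ is closed, so Lemma \ref{le:conv} produces a calibrated $\G_2$-structure.

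The nilradicals distinguish the eight types from each other and from the almost Abelian case. The eigenvalues of $D$, up to a common real factor, determine $\theta$. Finally, $k=0$ if and only if $D$ is diagonalizable on the center of $\n$.

\begin{convention}
In Subsections \ref{ss:five}--\ref{ss:six}, $\g$ is as in Theorem \ref{th:main}, $\n$ is its nilradical, and $\varphi$ is a calibrated $\G_2$-structure on $\g$.
\end{convention}

\subsection{Abelian ideals of codimension two}\label{ss:five}
\begin{proposition}\label{pr:five}
If $\g$ has a five-dimensional Abelian ideal $\uf$, then $\dim\n=6$, and either $\dim[\n,\n]\le1$ or $\g\cong\g_2^k$.
\end{proposition}
\begin{proof}
The form $\varphi|_\uf=\eta\wedge\nu$ is invariant. By Lemma \ref{le:lin}(c), $W=\ker\eta$ is a coassociative Abelian ideal. Pick $\xi\in\uf$ with $\eta(\xi)=1$ and regard $\nu=\gamma(\xi)$ as a form on $W$. Let $\chi$ be the character of $\g$ on $\uf/W$. Invariance gives $x.\nu=\chi(x)\nu$, so the trace of $\g$ on $W$ is $-2\chi$. By unimodularity, the trace on $\g/\uf$ is $\chi$.

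If $\chi=0$, then $\g/\uf$ is Abelian. So $\g$ acts on $\uf$ by commuting operators which have the weight zero, and $\g$ has a non-trivial center. Hence $\chi\neq0$, and we can choose $X,Y\in\g$ with $\chi(X)=0$, $\chi(Y)=1$ and $[Y,X]\equiv X+c\,\xi$ modulo $W$. Then $\n=\R X\oplus\uf$.

Let $E$ and $S+1$ be the actions of $X$ and $Y$ on $\Lambda^2W^*$. Then $E$ and $S$ are skew for the wedge product, annihilate $\nu$, and satisfy $[S,E]=E$. Equation \eqref{eq:cocycle} reads
\[
S\gamma(X)-E\gamma(Y)=c\,\nu .
\]
The left side is orthogonal to $\nu$, so $c=0$. Orient $W$ so that $\im\gamma$ is positive. The projections $p,q$ of $\gamma(X),\gamma(Y)$ to $\nu^\perp\cong\R^{2,3}$ span a positive definite plane, and $Sp=Eq$.

Put $N=\ad(X)|_W\in\mathfrak{sp}(W,\nu)$. If $N^2=0$, then $E^3=0$. Lemma \ref{le:23} then gives $E=0$, so $N=0$ and $[\n,\n]=\R[X,\xi]$.

Otherwise $N$ is a single Jordan block, since the block sizes $(3,1)$ do not occur in $\mathfrak{sp}(4,\R)$. As $[\ad Y,N]=N$ and $\ad(Y)|_W$ has trace $-2$, its eigenvalues are $-2,-1,0,1$. We may take $e_1=X$ and $e_6=\xi$ in the generalized $1$-eigenspace of $\ad Y$. Then $[e_1,e_6]=0$, because $2$ is not an eigenvalue. Let $e_2\in W$ be an eigenvector for $-2$ and put $e_{j+1}=-[e_1,e_j]$ for $j=2,3,4$. Since $c=0$, we have $[Y,e_1]=e_1+le_5$ and $[Y,e_6]=e_6+ke_5$ for some $k,l\in\R$. Setting $e_7=Y-le_4$ and rescaling $e_6$, we obtain $\g_2^k$ with $k\in\{0,1\}$.
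\end{proof}

\subsection{Nilradicals of dimension at most five}
The weights on $\n$ are sums of the $r=\dim\n/[\n,\n]$ weights on $\n/[\n,\n]$. Unimodularity is a linear relation with positive coefficients among the latter. So $7-\dim\n\le r-1$. Hence $\dim\n\geq4$, and $\n$ is Abelian if $\dim\n=4$.

Let $I$ be a complex structure on a four-dimensional space $W$. We will use that $I.\beta$ is the real part of a $(2,0)$-form for every $\beta\in\Lambda^2W^*$. So $(I.\beta)^2\geq0$ for the complex orientation.

\begin{proposition}
If $\dim\n=4$, then $\g\cong\g_8$.
\end{proposition}
\begin{proof}
The only linear relation among the four weights is that their sum is zero. So $\g=\R^4\rtimes\af$, where $\af$ acts as a Cartan subalgebra of $\mathfrak{sl}(4,\R)$. There are no forms of weight zero in $\Lambda^2\n^*$ or $\Lambda^3\n^*$. Hence $\n$ is coassociative, and some $u\in\af$ is invertible on $\Lambda^2\n^*$. Define $\beta$ by $u.\beta=\gamma(u)$. Then $\gamma(x)=x.\beta$ for all $x\in\af$ by \eqref{eq:cocycle}.

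If all weights are real, then $\g\cong\g_8$. Let $J$ be the standard complex structure of $\R^2$. If no weight is real, then $\af$ contains $\diag(J,J)$ and $\diag(J,-J)$. These induce opposite orientations, so $\gamma$ is not definite. If exactly two weights are real, then $\af$ contains $x=\diag(1,-1,0,0)$ and $y=\diag(0,0,J)$. Up to terms annihilated by $x$ and $y$, we have $\beta=e^1\wedge\alpha_1+e^2\wedge\alpha_2$ with $\alpha_j\in\sp{e^3,e^4}$. Then $\gamma(x)^2=2e^{12}\wedge\alpha_1\wedge\alpha_2=-\gamma(y)^2$, so again $\gamma$ is not definite.
\end{proof}

\begin{proposition}
If $\dim\n=5$, then $\g$ is isomorphic to $\g_5$, $\g_6$ or $\g_7$.
\end{proposition}
\begin{proof}
We use Table \ref{t:nil}. The weights have sum zero and span a two-dimensional space, which excludes $\m_6,\dots,\m_9$. For $\m_3$, the sum is $3s$, so the center of $\n$ would have weight zero. Proposition \ref{pr:five} excludes $\m_1$.

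\emph{Case $\n=\m_2$.} Let $Z$ be the three-dimensional center of $\n$, and let $z$ span $[\n,\n]$, with weight $\lambda\neq0$. The traces on $\n/Z$ and $Z$ are $\lambda$ and $-\lambda$. So $\varphi|_Z=0$, and by Lemma \ref{le:ideal}(b), $\varphi$ defines an equivariant map
\[
M:\Lambda^2Z\to(\n/Z)^* .
\]
We have $M\neq0$, since otherwise $\varphi|_\n$ would be decomposable. The traces of the natural actions on source and target are $-2\lambda$ and $-\lambda$. If $M$ were onto, its kernel would be $\Lambda^2Z'$ for an invariant plane $Z'\subset Z$ with trace $-\lambda$. Then $Z/Z'$ would have weight zero, which is impossible.

So $M=\nu\otimes\eta$ with $\nu\in\Lambda^2Z^*$ and $\eta\in(\n/Z)^*$. Let $a$ be the weight of $\eta$, and $b=\lambda-a$ the other weight on $\n/Z$. Both are real. Since $\nu$ has weight $-a$, its radical is a line in $Z$ of weight $-\lambda+a=-b$.

This line is not $\R z$. Indeed, \eqref{eq:cartan} shows that $\varphi|_{\R z\times\n\times\n}$ is invariant, because $[\n,\n]=\R z$. So $(\iota_z\varphi)|_\n$ has weight $-\lambda$, and it is non-zero by Lemma \ref{le:lin}(c). If $\iota_z\nu=0$, it would lie in $\Lambda^2(\n/Z)^*$, which has weight $\lambda$.

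Thus the weights on $\n$ are $a,\,b,\,a+b,\,-b,\,-2a-b$, with $a,b$ linearly independent. They are non-zero and distinct, so $\g\cong\g_5$.

\emph{Case $\n=\m_4$.} The only relation is $4a+3b+c=0$, so the weights are non-zero and distinct. The weights $a+b$ and $2a+b$ occur on one-dimensional quotients of the lower central series. Hence all weights are real, and $\g\cong\g_6$.

\emph{Case $\n=\m_5$.} The only relation is $3a+2b+2c=0$, so again $\g=\n\rtimes\af$. The unique Abelian hyperplane $W$ of $\n$ is an ideal of $\g$, so $a$ is real. If $b$ is real, then $\g\cong\g_7$.

Suppose instead that $c=\bar b$. No three of the weights $b,c,a+b,a+c$ of $W$ sum to zero, so $W$ is coassociative. Choose $u,t\in\af$ on which $(a,b,c)$ takes the values $(4,-3,-3)$ and $(0,i,-i)$. The eigenvalues of $u$ on $\Lambda^2W^*$ are $6,2,-2$. By Lemma \ref{le:ideal}(c), $\gamma(t)\in t.\Lambda^2W^*$ and $\gamma(e_1)\in e_1.\Lambda^2W^*$. Now $t$ acts on $W$ as a complex structure, so $\gamma(t)^2\geq0$. The endomorphism $\ad(e_1)|_W$ is complex linear and nilpotent. So it annihilates the $(2,0)$-forms and a complex line in $W$. Hence $\gamma(e_1)$ is a $(1,1)$-form vanishing on that line, and $\gamma(e_1)^2\le0$. This contradicts Lemma \ref{le:lin}(d).
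\end{proof}

\subsection{Nilradicals of dimension six}\label{ss:six}
Here $D$ is trace-free, and it is invertible on the center of $\n$. If $\n$ is Abelian, then \cite[Theorem 3.1(a)]{F} applies.

\begin{proposition}
If $\dim[\n,\n]=1$, then $\g\cong\g_1^\theta$ for some $\theta\geq0$.
\end{proposition}
\begin{proof}
Let $z$ span $[\n,\n]$ and rescale $e_7$ so that $Dz=z$. In Lemma \ref{le:res}, $\m$ is Abelian. So $\sigma$ has weight $-1$ and $\kappa\wedge\sigma=0$. If $v$ spans the radical of $\sigma$, then $\iota_v\kappa\wedge\sigma=0$, so $\iota_v\kappa=0$. Thus $\kappa^2$ is a multiple of $\sigma^2$. As their weights are $2$ and $-2$, we get $\kappa^2=0$.

So the center $Z$ of $\n$ is four-dimensional. The traces of $D$ on $\n/Z$, $Z$ and $Z/\R z$ are $1$, $-1$ and $-2$. By Lemma \ref{le:ideal}, $\varphi|_Z$ is an invariant three-form on $Z/\R z$, so it vanishes. By \eqref{eq:cocycle}, $\gamma$ maps $\n/Z$ equivariantly onto a definite plane $\Pi\subset\Lambda^2Z^*$.

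Such a plane consists of the real parts of the $(2,0)$-forms of a complex structure on $Z$, which is unique up to sign. Since $e_7$ preserves $\Pi$, the map $D|_Z$ is complex linear. One of its complex eigenvalues is $1$, so the other is $-\frac32-\frac i2\theta$ for some $\theta\in\R$. On $\n/Z\cong\Pi$, $D$ acts as multiplication by minus the complex trace, so it is semisimple there with eigenvalues $\frac12(1\pm i\theta)$. The real parts $\frac12$, $1$, $-\frac32$ are distinct, so $\n$ is the direct sum of the three corresponding invariant planes. Replacing $e_7$ by $2e_7$ gives $\g_1^{|\theta|}$.
\end{proof}

Let now $\dim[\n,\n]\geq2$. Then $\n_\C$ has at most one Abelian hyperplane, since two would intersect in a central subspace of codimension two. If there is one, it is real and an ideal of $\g$, and $\g\cong\g_2^k$ by Proposition \ref{pr:five}. So we assume from now on that there is none. In particular:
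\begin{equation}\label{eq:star}
\text{no non-zero one-form divides all exact two-forms on $\n_\C$.}\tag{$*$}
\end{equation}
Let $\lf$ be the last non-zero term of the lower central series of $\n$.

\begin{lemma}\label{le:real}
$D$ has a real eigenvector in $\lf$.
\end{lemma}
\begin{proof}
Suppose not. Then $\dim\lf$ is even and at most three. So $\lf_\C=\sp{z,\bar z}$ with $Dz=\lambda z$ and $\lambda\notin\R$. Let $\zeta,\bar\zeta$ be dual one-forms of weights $\lambda,\bar\lambda$. Then $\kappa=d\zeta$ is a two-form on the four-dimensional Lie algebra $\q=\n/\lf$. We claim:
\begin{enumerate}
\item[(i)] $\lambda+\bar\lambda=0$, so that $D$ is trace-free on $\q$;
\item[(ii)] if $\alpha\in\q^*$ is closed, $D^*\alpha=0$ and $\alpha\wedge\bar\kappa$ is exact on $\q$, then $\alpha=0$;
\item[(iii)] some closed two-form $\tau$ on $\q_\C$ has $D^*\tau=\lambda\tau$ and $\tau\wedge\bar\kappa\ne0$.
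\end{enumerate}
All derivations of $(0,0,e^{12},e^{13})$ have real eigenvalues, and the weights on $\lf$ are sums of weights on $\q$. So $\q$ is $\R^4$ or $(0,0,0,e^{12})$.

Let $\q=\R^4$. The weight of $\Lambda^4\q^*$ is real, so $\kappa^2=0$. By \eqref{eq:star}, $\kappa\wedge\bar\kappa\ne0$. So the traces on $\q$ and $\lf$ both equal $\lambda+\bar\lambda$, which gives (i). A real $\alpha\neq0$ with $\alpha\wedge\bar\kappa=0$ would divide both $\kappa$ and $\bar\kappa$, which gives (ii). For (iii), take $\tau=\kappa$.

Let $\q=(0,0,0,e^{12})$, with weights $a,b,c$ and $s=a+b$. Since $c$ and $s$ are real, $b=\bar a$ is not real. Lift the $e_j$ to weight vectors. Then $\lf=[\n,[\n,\n]]$ is spanned by $[e_1,e_4]$ and $[e_2,e_4]$. We may assume $\lambda=a+s$, and $\tr D=0$ gives $c=-5s$.

Suppose $s\neq0$. Comparing weights shows that $e_3$ is central in $\n$. It is a real eigenvector, and $\n/\R e_3\cong\m_7$. The non-exact closed two-forms of $\m_7$ in Table \ref{t:nil} have weights with real part $2s\neq-c$, and exact two-forms on $\m_7$ have square zero. This contradicts Lemma \ref{le:res} for the vector $e_3$.

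So $s=c=0$, which gives (i). Moreover, $\bar\kappa=xe^{24}+ye^{23}$ with $x\ne0$. In (ii), $\alpha$ is a multiple of $e^3$, while the exact three-forms are the multiples of $e^{123}$. This gives (ii), and $\tau=e^{13}$ satisfies (iii). The claim is proved.

Now write $\sigma=\iota_z\rho=\bar\zeta\wedge\alpha+\sigma'$ with forms $\alpha,\sigma'$ on $\q_\C$. Here $\alpha=\rho(z,\bar z,\cdot)$ is $i$ times a real form. From $d\sigma=0$, we get that $\alpha$ is closed and $\alpha\wedge\bar\kappa$ is exact on $\q$. Contracting \eqref{eq:sigma} with $\bar z$ and using (i), we get $D^*\alpha=0$. So $\alpha=0$ by (ii). Then \eqref{eq:sigma} says that
\[
(D^*+\lambda)\sigma'-\omega(z,\bar z)\,\bar\kappa
\]
is exact on $\q$, so its product with $\tau$ vanishes. Since $\tau\wedge(D^*+\lambda)\sigma'=D^*(\tau\wedge\sigma')=0$, we find $\omega(z,\bar z)=0$. Thus $\varphi(z,\bar z,\cdot)=0$, contradicting Lemma \ref{le:lin}(a).
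\end{proof}

The next proposition finishes the proof of Theorem \ref{th:main}.

\begin{proposition}
If $\dim[\n,\n]\ge2$ and \eqref{eq:star} holds, then $\g\cong\g_3$ or $\g\cong\g_4$.
\end{proposition}
\begin{proof}
Choose a real eigenvector $z\in\lf$ and rescale $e_7$ so that $Dz=z$. Let $\m,\sigma,\kappa$ be as in Lemma \ref{le:res}. Then $\m$ is not Abelian, its weights sum to $-1$, and $\kappa$ is not exact on $\m$. Take a basis as in Lemma \ref{le:torus}, lifted to weight vectors in $\ker\zeta$.

The non-zero $de^j$ and the forms in the last column of Table \ref{t:nil} are a basis of the closed two-forms on $\m$. We say that a closed form \emph{contains} a form of the last column if the corresponding coefficient is non-zero. Then:
\begin{enumerate}
\item[(W)] Forms contained in $\sigma$ have weight $-1$. The form $\kappa$ has weight $1$ and contains at least one form.
\item[(Z)] If $e_j$ is central in $\m$ and $\iota_{e_j}\kappa=0$, then $e_j$ is central in $\n$, so its weight is not zero.
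\end{enumerate}

\emph{Case $\m=\m_2$.} Put $s=a+b$, so that $2s+c+c'=-1$. Write $\kappa=\alpha\wedge e^5+\kappa'$ and $\sigma=\alpha'\wedge e^5+\sigma'$, where $\alpha,\alpha'\in\sp{e^1,e^2}$ and $\kappa',\sigma'\in\Lambda^2\sp{e^1,\dots,e^4}$. The exact four-forms are the multiples of $e^{1234}$, so Lemma \ref{le:res}(c) gives
\begin{equation}\label{eq:m2}
\alpha\wedge\sigma'+\alpha'\wedge\kappa'=0 .
\end{equation}

Let $\alpha'=0$. Then $\sigma'^2\neq0$, so $\alpha=0$. Since $\sigma$ has weight $-1$ up to a multiple of $e^{12}$, the weight $-1-s$ of $e^{1234}$ equals $-2$ or $s-1$. By (Z), $s\neq0$, so $s=1$. Then $\kappa^2$ and $\kappa\wedge e^{12}$ have weight $2\ne-2$ and vanish. So $\kappa$ and $e^{12}$ have a common factor, contradicting \eqref{eq:star}.

Let $\alpha'\ne0$. It is a weight vector, so we may assume that it is a multiple of $e^1$, and $2a+b=-1$. If $\alpha=0$, then $e^1$ divides $\kappa$ by \eqref{eq:m2}, contradicting \eqref{eq:star}. Otherwise $\alpha$ is a multiple of $e^2$ and $a+2b=1$, so $(a,b)=(-1,1)$ and $c+c'=-1$. By \eqref{eq:m2}, $e^{12}\wedge\sigma'=0$, so $\sigma$ does not contain $e^{34}$. As $\sigma^2\neq0$, it contains $e^{23}$ or $e^{24}$, so $\{c,c'\}=\{1,-2\}$. Now no $e^{ij}$ with $i<j\le4$ has weight $1$. So $\kappa'=0$ and $e^2$ divides $\kappa$, contradicting \eqref{eq:star}.

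\emph{Case $\m=\m_3$.} Here $s=-\frac13$ and $\kappa\in\Lambda^2\sp{e^1,\dots,e^4}$. Since $2s\neq2$, we have $\kappa^2=0$. So $e_5$ is another real eigenvector in $\lf=[\n,\n]$, and $\n/\R e_5\cong\m_2$. This was just excluded.

\emph{Case $\m=\m_4$.} Here $4a+3b+c=-1$. The form $\kappa$ contains $e^{14}$ or $e^{23}$, since otherwise $\lf=[\n,[\n,\n]]$ would be a line different from $\R z$. Taking $\alpha=e^5$ in Lemma \ref{le:res}(c), we get
\[
\kappa_{14}\sigma_{23}+\kappa_{23}\sigma_{14}=0 .
\]
If $\sigma_{23}\ne0$, then $\kappa_{23}=0$ by (W), and so $\kappa_{14}=0$, which is impossible. Hence $\sigma_{23}=0$. As $\sigma^2\neq0$, $\sigma$ contains $e^{25}$. So $b+c=-1$, that is, $2a+b=0$. Thus $e_4$ has weight zero, and $\kappa$ contains $e^{14}$ by (Z). This gives $(a,b,c)=(1,-2,1)$. Now $e^{23}$ and $e^{25}$ have weights $-3$ and $-1$, so $e^1$ divides $\kappa$. This contradicts \eqref{eq:star}.

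\emph{Case $\m=\m_5$.} Here $3a+2b+2c=-1$. The forms
\[
e^{14},\quad e^{15},\quad e^{23},\quad e^{24},\quad e^{35},\quad e^{25}+e^{34}
\]
have the weights $2a+b,\ 2a+c,\ b+c,\ a+2b,\ a+2c,\ a+b+c$. We use the symmetry $(e_2,e_4)\leftrightarrow(e_3,e_5)$. Since $\sigma^2\ne0$, we may assume that $\sigma$ contains $e^{25}+e^{34}$, or $e^{24}$, or both $e^{23}$ and $e^{14}$. So one of the following holds.

(1) $a+b+c=-1$. Then $(a,b,c)=(1,t-1,-t-1)$ for some $t\in\C$, and the six weights are $1+t,\,1-t,\,-2,\,2t-1,\,-2t-1,\,-1$. By (W), $t\in\{0,\pm1\}$. If $t=0$, then $e^1$ divides $\kappa$, contradicting \eqref{eq:star}. By symmetry, we may then assume $t=1$, so that $\kappa\in\sp{e^{12},e^{24}}$. Then $e_5$ is central in $\n$ and is a real eigenvector for the simple eigenvalue $-1$. On $\n/\R e_5$, the weights of $e_1,e_2,e_3,e_4,z$ are $1,0,-2,1,1$. So $e^2$ divides all two-forms of weight $1$, and it also divides all exact two-forms there. This contradicts Lemma \ref{le:res} for the vector $e_5$.

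(2) $\sigma$ contains $e^{23}$ and $e^{14}$. Then $(a,b,c)=(\frac13,-\frac53,\frac23)$. The six weights are $-1,\frac43,-1,-3,\frac53,-\frac23$, contradicting (W).

(3) $\sigma$ contains $e^{24}$ and $a+b+c\neq-1$. Then $a+2b=-1$ and $c=-a$, so $e_5$ has weight zero. By (Z), $\kappa$ contains $e^{15}$, $e^{35}$ or $e^{25}+e^{34}$, whose weights are $a$, $-a$ and $b$. If $a=1$, then $a+b+c=-1$, which is excluded. If $\kappa$ contains $e^{35}$, then $(a,b,c)=(-1,0,1)$, and $e^1\wedge\kappa\wedge\sigma$ is a non-zero multiple of $e^1\wedge e^{35}\wedge e^{24}$. This contradicts Lemma \ref{le:res}(c).

So $b=1$, and $e_1,\dots,e_5,z$ have the weights $-3,1,3,-2,0,1$. The basis can be chosen real, and after rescaling $z$ we have $\kappa=e^{25}+e^{34}$. The nilpotent part of $D$ maps $e_2$ into $\R z$ and annihilates the other basis vectors. So it is a multiple of $\ad(e_5)|_\n$, and adding a multiple of $e_5$ to $e_7$ removes it. Hence $\g\cong\g_4$.

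\emph{Case $\m=\m_6$.} Here $2a+b=-\frac13$. The forms $e^{12},e^{13},e^{14},e^{24},e^{15}+e^{34}$ have the weights
\[
-\tfrac13-a,\quad 3a,\quad -\tfrac13,\quad -\tfrac23-3a,\quad a-\tfrac13,
\]
and $de^5$ has weight $-\frac13$. If $\kappa\in\sp{e^{12},e^{13}}$, then $\lf_\C=\sp{e_5}$ does not contain $z$. If $\kappa$ contains $e^{24}$, then $a=-\frac59$ and $\kappa$ is a multiple of $e^{24}$. Then $e_5$ is a real eigenvector in $\lf$ with $\n/\R e_5\cong\m_4$, which was excluded. So $a=\frac43$ and $\kappa$ is a multiple of $e^{15}+e^{34}$. The eigenvalues of $3D$ are $4,-9,8,-5,-1,3$. They are real and distinct, so $\g\cong\g_3$.

\emph{Case $\m=\m_7$.} Exact two-forms have square zero, so both $1$ and $-1$ must be weights of forms in the last column. But $a+b=-\frac15$, so these weights are $-\frac25$ and $-\frac25\pm(a-b)$. This is impossible.

\emph{Case $\m=\m_8$.} Here $7a+4b=-1$. Since $\sigma^2\neq0$, $\sigma$ contains $e^{23}$ or $e^{25}-e^{34}$. So $(a,b)$ is $(\frac15,-\frac35)$ or $(1,-2)$. The weights of $e^{15},e^{23},e^{25}-e^{34}$ are then $\frac15,-1,-\frac35$ or $2,-3,-1$. This contradicts (W).

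\emph{Case $\m=\m_9$.} Here $a=-\frac1{15}$, so all weights are negative. This contradicts (W).
\end{proof}

\subsection{Lattices and exact $\G_2$-structures}\label{ss:app}
A solvable Lie algebra is \emph{strongly unimodular} if it acts trace-freely on each quotient of consecutive terms of the lower central series of its nilradical. This is necessary for the simply connected group to have a lattice \cite[Proposition 3.3]{Ga}.

\begin{corollary}
Let $G$ be a seven-dimensional simply connected solvable Lie group whose Lie algebra $\g$ has trivial center. Then $G$ has both a lattice and a left-invariant calibrated $\G_2$-structure if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $\g\cong\g_8$;
\item[(b)] $\g\cong\R^6\rtimes_A\R$ with $A\in\mathfrak{sl}(3,\C)$, and $\exp(tA)$ is conjugate in $\mathrm{GL}(6,\R)$ to an integer matrix for some $t\neq0$.
\end{enumerate}
\end{corollary}
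\begin{proof}
For $\g_1^\theta,\g_2^k,\g_3,\dots,\g_7$, the trace on the last non-zero term of the lower central series of $\n$ does not vanish. So these have no lattice. Lattices for $\g_8$ were constructed by Kath and Lauret \cite{KL}. The condition on $\exp(tA)$ is the criterion for an almost Abelian group to have a lattice \cite{Bo}.
\end{proof}

\begin{corollary}
A seven-dimensional unimodular solvable Lie algebra $\g$ admits an exact $\G_2$-structure if and only if it is isomorphic to $\g_3$, $\g_6$ or $\g_7$.
\end{corollary}
\begin{proof}
For these three, the form $\psi$ in Table \ref{t:ex} is exact. Moreover, $\g/W$ is not unimodular, so all of $\Lambda^3(\g/W)^*$ is exact. Now apply Lemma \ref{le:conv}.

Conversely, let $\varphi=d\beta$. A central vector $z\neq0$ would give an exact symplectic form $\iota_z\varphi$ on the unimodular Lie algebra $\g/\R z$, which is impossible. So Theorem \ref{th:main} applies.

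If $\dim\n=6$, then the form $\sigma$ of Lemma \ref{le:res} is exact on $\m$. This excludes Abelian $\n$, where $\rho=0$. It also excludes $\g_1^\theta$, $\g_2^k$ and $\g_4$: for $z=e_3$, $e_5$ and $e_6$, respectively, $e^1$ divides all exact two-forms on $\m$. For $\g_5$, the Abelian ideal $W=\sp{e_2,\dots,e_5}$ would be coassociative. Then $\gamma(e_1)=e_1.(\beta|_W)$ would be divisible by $e^2$, contradicting Lemma \ref{le:lin}(d). Finally, $\g_8$ is strongly unimodular, and no strongly unimodular solvable Lie algebra has an exact $\G_2$-structure by \cite{FMR}.
\end{proof}

\section*{Appendix}
Table \ref{t:ex} contains the data used in Subsection \ref{ss:ex}. The second column lists the indices $i<j<l<m$ with $W=\sp{e_i,e_j,e_l,e_m}$. We write $\gamma$ for $\gamma(\sum x_re_r)$ and define $Q$ by $\gamma\wedge\gamma=2Q\,e^{ijlm}$.

Table \ref{t:nil} lists the five-dimensional nilpotent Lie algebras, the weights of their diagonal derivations on $e_1,\dots,e_5$, and closed two-forms whose classes are a basis of the second cohomology.

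{\small
\renewcommand{\arraystretch}{1.3}
\begin{longtable}{lll}
\caption{Closed three-forms with definite $\gamma$}\label{t:ex}\\
\hline
$\g$&$W$&$\psi$, $\gamma$ and $Q$\\ \hline
\endfirsthead
$\g_1^\theta$&$3456$&$\psi=\mathrm{Re}\big((e^1+ie^2)\wedge(e^3+ie^4)\wedge(e^5+ie^6)\big)+d(e^{34}-e^{56})$\\
&&$\gamma=x_1(e^{35}-e^{46})-x_2(e^{36}+e^{45})-x_7(4e^{34}+6e^{56})$\\
&&$Q=x_1^2+x_2^2+24x_7^2$\\ \hline
$\g_2^k$&$2345$&$\psi=e^{256}-e^{346}+d(e^{23}+e^{25}+e^{34}+e^{45})$\\
&&$\gamma=x_1(2e^{24}+e^{35})+x_6(e^{25}-e^{34})+x_7(3e^{23}+e^{25}+e^{34}-e^{45})$\\
&&$Q=-2x_1^2-x_6^2-2x_7^2$\\ \hline
$\g_3$&$2456$&$\psi=d(2e^{24}+e^{26}+e^{45}+e^{56})$\\
&&$\gamma=x_1(2e^{25}+e^{46})+x_3(e^{26}-e^{45})+x_7(28e^{24}+6e^{26}+6e^{45}-2e^{56})$\\
&&$Q=-2x_1^2-x_3^2-20x_7^2$\\ \hline
$\g_4$&$1456$&$\psi=-2e^{246}+d(-e^{14}+e^{16}-e^{45}+e^{56})$\\
&&$\gamma=2x_2(e^{15}-e^{46})-x_3(e^{16}+e^{45})-x_7(5e^{14}-2e^{16}+2e^{45}+e^{56})$\\
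&&$Q=4x_2^2+x_3^2+x_7^2$\\ \hline
$\g_5$&$2345$&$\psi=e^{135}+d(e^{23}+e^{25}+e^{34}+e^{45})$\\
&&$\gamma=x_1(e^{24}+e^{35})-(x_6+2x_7)e^{23}+2x_6e^{25}-x_6e^{34}+2(x_6+x_7)e^{45}$\\
&&$Q=-x_1^2-2(2x_6^2+3x_6x_7+2x_7^2)$\\ \hline
$\g_6$&$2345$&$\psi=d(e^{23}+e^{25}+e^{34}+e^{45})$\\
&&$\gamma=x_1(e^{24}+e^{35})-(x_6+2x_7)e^{23}+(4x_6+2x_7)e^{25}$\\
&&$\qquad-(3x_6+2x_7)e^{34}+2(x_6+x_7)e^{45}$\\
&&$Q=-x_1^2-2(7x_6^2+10x_6x_7+4x_7^2)$\\ \hline
$\g_7$&$2345$&$\psi=d(e^{23}+e^{24}-e^{35}+e^{45})$\\
&&$\gamma=x_1(e^{25}-e^{34})+3x_6e^{23}-2(x_6+x_7)e^{24}-(4x_6+2x_7)e^{35}-x_6e^{45}$\\
&&$Q=-x_1^2-(11x_6^2+12x_6x_7+4x_7^2)$\\ \hline
$\g_8$&$1234$&$\psi=d(e^{12}+e^{34}+e^{13}-e^{24}+e^{14}+e^{23})$\\
&&$\gamma=(x_5+x_6)(e^{34}-e^{12})-(x_5+x_7)(e^{13}+e^{24})+(x_6+x_7)(e^{14}-e^{23})$\\
&&$Q=-(x_5+x_6)^2-(x_5+x_7)^2-(x_6+x_7)^2$\\ \hline
\end{longtable}

\setlength{\tabcolsep}{3pt}
\begin{longtable}{llll}
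\caption{Five-dimensional nilpotent Lie algebras}\label{t:nil}\\
\hline
&structure equations&weights&closed two-forms\\ \hline
\endfirsthead
$\m_1$&$(0,0,0,0,0)$&arbitrary&all $e^{ij}$\\
$\m_2$&$(0,0,0,0,e^{12})$&$a,b,c,c',a+b$&$e^{13},e^{14},e^{23},e^{24},e^{34},e^{15},e^{25}$\\
$\m_3$&$(0,0,0,0,e^{12}+e^{34})$&$a,s-a,b,s-b,s$&$e^{12},e^{13},e^{14},e^{23},e^{24}$\\
$\m_4$&$(0,0,e^{12},e^{13},0)$&$a,b,a+b,2a+b,c$&$e^{14},e^{15},e^{23},e^{25}$\\
$\m_5$&$(0,0,0,e^{12},e^{13})$&$a,b,c,a+b,a+c$&$e^{14},e^{15},e^{23},e^{24},e^{35},e^{25}+e^{34}$\\
$\m_6$&$(0,0,0,e^{12},e^{14}-e^{23})$&$a,b,2a,a+b,2a+b$&$e^{13},e^{14},e^{24},e^{15}+e^{34}$\\
$\m_7$&$(0,0,e^{12},e^{13},e^{23})$&$a,b,a+b,2a+b,a+2b$&$e^{14},e^{15}+e^{24},e^{25}$\\
$\m_8$&$(0,0,e^{12},e^{13},e^{14})$&$a,b,a+b,2a+b,3a+b$&$e^{15},e^{23},e^{25}-e^{34}$\\
$\m_9$&$(0,0,e^{12},e^{13},e^{14}+e^{23})$&$a,2a,3a,4a,5a$&$e^{23},e^{15}+e^{24},e^{25}-e^{34}$\\ \hline
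\end{longtable}}

\end{document}
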